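\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}(\Sigma)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
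\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Vortex moduli in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that K\"ahler quantization of the moduli space of vortices on a compact surface describes the low-energy sector of the quantized Schr\"odinger--Chern--Simons field theory. At critical coupling, and for all levels $m$ above an explicit threshold, the ground states of the field theory correspond exactly to holomorphic sections over the moduli space. They are protected by a gap independent of $m$ if the surface is not too negatively curved. We determine the inner product that the field theory induces on these sections: at level one it is that of free fermions, and as $m\to\infty$ it is Quillen's, weighted by $\det(\Delta+|\phi|^2)^{1/2}$. Close to critical coupling, the low-lying spectrum is asymptotic to that of a Toeplitz operator, and the quantum evolution converges to Manton's Hamiltonian flow on the moduli space. We also obtain the classical limit of the ground state energy for continuous pair interactions of any strength. The magnetic flux carried by the quanta is never smeared out.
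\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two routes to a quantum mechanics of solitons. One may quantize the field theory and look for its states of low energy. Or one may first restrict to the moduli space of classical minima, and quantize this finite-dimensional manifold. The second route is the one taken in practice, on the understanding that it approximates the first. In this article we prove that it does, for Abelian vortices in Manton's Schr\"odinger--Chern--Simons model~\cite{Man} on a compact surface $\Sigma$ of any genus $g$.

The second route was followed by Rom\~ao~\cite{Rom} on the sphere, and by Eriksson and Rom\~ao~\cite{ER} in general. The moduli space of $d$-vortices is $\M\cong S^d\Sigma$, with a K\"ahler form $\omega_{L^2}$ that depends on the vacuum value $\tau$ of $|\phi|^2$. It has a prequantum bundle $\cL$ when $k=\tau\Vol/4\pi$ is an integer larger than $d$. Quantization at level $m=1/\hbar$ then yields the spaces
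\[
\cH_m=H^0(\M,\cL^m).
\]
Eriksson and Rom\~ao construct $\cL$ from Quillen metrics, and identify $\cH_1$ with a space of $d$ fermions on $\Sigma$. They propose it as a low-energy truncation of the quantum field theory, without making the comparison. They also single out the inner product as a difficult point~\cite[Remark~7.3]{ER}.

On the first route, one solves the Gau\ss\ law and quantizes all remaining modes. The outcome, recalled in Section~\ref{sec:qft}, is a Hamiltonian $H_m\ge0$ for $n=m(k-d)$ quanta of the Higgs field, each carrying a pointlike magnetic flux of size $2\pi/m$. No vortices enter its definition. Our results are as follows.
\begin{itemize}
\item[(i)] \emph{The truncation is exact at critical coupling.} If $m(k-d)>g-1-d$, then a natural restriction map $R_m\colon\ker H_m\to\cH_m$ is bijective (Theorem~\ref{thm:ground}). The rest of the spectrum is bounded below by $\frac\tau2+(1-\frac1{2m})\min\kappa$, where $\kappa$ is the Gau\ss\ curvature (Theorem~\ref{thm:gap}).
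\item[(ii)] \emph{The field theory determines the inner product.} For $m=1$ it is exactly the free-fermion one (Proposition~\ref{prop:one}). As $m\to\infty$ we have, uniformly in $\Phi\in\ker H_m$,
\[
\|\Phi\|^2\sim\Big(\frac m{2\pi}\Big)^d\int_{\M}|R_m\Phi|^2\,\det(\Delta+|\phi|^2)^{1/2}\,\frac{\omega_{L^2}^d}{d!},
\]
with Quillen's metric on $\cL$ and a renormalised determinant (Theorem~\ref{thm:inner}).
\item[(iii)] \emph{Quantum vortices move as Manton predicted.} Under a sufficiently weak perturbation, such as a change of the quartic coupling, the ground level splits like the spectrum of a Toeplitz operator on $\cH_m$. As $m\to\infty$, the evolution of the quantum field on the slow time scale converges to the corresponding Hamiltonian flow on $(\M,\omega_{L^2})$ (Theorem~\ref{thm:dyn}).
\item[(iv)] \emph{The ground state energy has the expected classical limit,} for continuous pair interactions of any strength (Theorem~\ref{thm:energy}).
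\end{itemize}
In (iii), the strength of the perturbation must go to zero at a specified rate as $m$ grows. We do not prove an adiabatic theorem that is uniform in $m$, although the corresponding static statement is Corollary~\ref{cor:joint}.

Let us place these results in context. For the classical field equations, the approximation by a flow on $\M$ is a theorem of Demoulini and Stuart~\cite{DS}, of which (iii) is a quantum counterpart. The description of nonrelativistic Chern--Simons theories by anyons is standard in physics~\cite{JP,IL,BL}. Relations between quantized vortices, anyons and quantum Hall states have been argued on physical grounds in~\cite{TT,DTT}. The spaces $\cH_m$ also occur as spaces of Laughlin states. Their dimensions and Chern classes were computed by Klevtsov and Zvonkine~\cite{KZ}, and the associated bundles are studied further in~\cite{DK,Eum}. There the inner product is the one of $d$ electrons, which is not the one at issue here.

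Statements (i) and (ii) are infinite-dimensional instances of the principle that quantization commutes with reduction~\cite{GS}. In finite dimensions, the asymptotic failure of unitarity is measured by the volume of the group orbits~\cite{Cha,HK,MZ}, and the square root in (ii) is formally the volume of a gauge orbit. Statement (iv) is a mean-field limit for almost bosonic anyons. The derivations of such limits known to us~\cite{LR,Gir,AGL} are set in the plane, and spread the flux over discs of positive radius. The link between the quartic term and a Jastrow factor appears in~\cite{AGL}.

Our method rests on one observation. To each vortex one can attach an exact ground state of $H_m$, whose probability density is a Coulomb gas at high temperature. The mean-field equation of this gas, in the sense of~\cite{CLMP,Kie}, is the second vortex equation. Its free energy is a K\"ahler potential for $\omega_{L^2}$, and its Gaussian fluctuations produce the determinant. Since these states depend holomorphically on the vortex, estimates for their expectation values can be turned into estimates for operators.

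The paper is organised as follows. Section~\ref{sec:classical} sets up the classical model and the prequantum bundle. In Section~\ref{sec:qft} we define the quantum field theory and bound its gap, and in Section~\ref{sec:ground} we identify its ground states. Section~\ref{sec:coulomb} contains the estimates on Coulomb integrals, which we use in Section~\ref{sec:semi} to prove (ii) and (iii). Section~\ref{sec:energy} is devoted to (iv).

\section{Vortices in the Schr\"odinger--Chern--Simons model}\label{sec:classical}

Throughout, $\Sigma$ is a compact connected Riemann surface with a smooth K\"ahler form $\omega_\Sigma$. Integrals over $\Sigma$ and its powers use the area measure. We fix integers $k>d>0$ and put
\[
\tau=\frac{4\pi k}{\Vol},\qquad \ell=k-d,\qquad q=4\pi\ell .
\]
Curvature forms are real and represent $2\pi c_1$. Inner products are linear in the first argument. The letters $C,c$ denote positive constants independent of $m$.

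Let $\Delta\ge0$ be the Laplacian. We write $G$ both for its Green function of mean zero and for the associated integral operator. The function $G$ is bounded below, and
\[
r(x)=\lim_{y\to x}\Big(G(x,y)+\frac1{2\pi}\log\dist(x,y)\Big)
\]
is smooth.

\subsection{The classical phase space}

The fields are a unitary connection $A$ and a section $\phi$ of a Hermitian line bundle of degree $d$. They form a flat K\"ahler manifold, with metric $\frac1{2\pi}\int(|\dot A|^2+|\dot\phi|^2)$. The phase space of the model~\cite{Man,DS} is its symplectic quotient by the gauge group, the moment map constraint being the Gau\ss\ law
\begin{equation}\label{gauss}
F_A=\tfrac12(\tau-|\phi|^2)\,\omega_\Sigma .
\end{equation}
This forces $\int|\phi|^2=q$. As Hamiltonian we take $\frac1{4\pi}$ times the Ginzburg--Landau energy $\frac12\int\big(|F_A|^2+|\dd_A\phi|^2+\frac\xi4(|\phi|^2-\tau)^2\big)$. By Bogomol'ny\u\i's identity, on solutions of \eqref{gauss} it equals
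\begin{equation}\label{ham}
\frac1{4\pi}\int_\Sigma|\db_A\phi|^2+\frac{\xi-1}{32\pi}\int_\Sigma|\phi|^4
\end{equation}
up to a constant. Hamiltonian vector fields are defined by $\iota_{X_V}\omega=\dd V$.

To solve \eqref{gauss}, let $J=\operatorname{Pic}^d(\Sigma)$, and let $\cP\to J\times\Sigma$ be a Poincar\'e bundle that is trivial on one slice $J\times\{x_0\}$. Give $\cP$ a Hermitian metric with harmonic curvature. It is then flat along each slice $J\times\{x\}$, and each $\cP_a=\cP|_{\{a\}\times\Sigma}$ has constant curvature. For $a\in J$ and a section $\phi$ of $\cP_a$ with $\int|\phi|^2=q$, set
\begin{equation}\label{slice}
u=-G|\phi|^2,\qquad s=e^{-u/2}\phi,\qquad \db_A=e^{u/2}\,\db_a\,e^{-u/2}.
\end{equation}
The unitary connection $A$ so defined satisfies \eqref{gauss}. By Hodge theory, every solution of \eqref{gauss} is gauge equivalent to one of this form, which is unique up to a constant phase.

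The \emph{vortices} are the solutions with $\db_A\phi=0$, that is, with $s$ holomorphic. The divisor $D$ of $s$ identifies their moduli space $\M$ with $S^d\Sigma$~\cite{Bra}. We denote the induced K\"ahler form by $\omega_{L^2}$, and the Higgs field of the vortex $D$ by $\phi_D$.

\subsection{The prequantum bundle}

As in~\cite{ER}, choose a prequantum bundle $Q$ for $\frac\tau2\omega_\Sigma$ and a spin structure, and put $\cS=Q\otimes K_\Sigma^{1/2}$. Writing $\lambda$ for the determinant of the cohomology along $\Sigma$, let
\[
\Theta=\lambda(\cS\otimes\cP^{-1})^{-1}\longrightarrow J .
\]
This is a principal polarisation. We give it a metric with translation-invariant curvature, which is the K\"ahler form of the metric $\frac1{2\pi}\int|\dot a|^2$ on harmonic $1$-forms. Let $\cO(-1)\to\M$ be the line bundle with fibres $\mathbb Cs$, and define
\[
\cL=\Theta\otimes\cO(\ell)\longrightarrow\M ,
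\]
omitting the pull-back by the Abel--Jacobi map. On $\M\times\Sigma$, the bundle $\cP\otimes\cO(1)$ is that of the universal divisor. Since $\chi(\cS\otimes\cP_a^{-1})=\ell$, it follows that $\cL$ is isomorphic to the bundle with fibres $\det H^0(D,\cS|_D)$. This is the prequantum bundle of~\cite[Theorem~6.4]{ER}.

\begin{lemma}\label{lem:metric}
For a vortex written as in \eqref{slice} and $\sigma\in\Theta_a^{-1}$, give the vector $v=\sigma\otimes s^\ell\in\cL^{-1}$ the norm
\begin{equation}\label{metric}
|v|^2=|\sigma|^2\exp\Big(\frac1{8\pi}\int_\Sigma|\dd u|^2\Big).
\end{equation}
Then $\cL$ has curvature $\omega_{L^2}$. In particular, its metric is a constant multiple of the one constructed from Quillen metrics in~\cite{ER}.
\end{lemma}

\begin{proof}
For any holomorphic $s\ne0$, the functional
\[
\Lambda(s,u)=\frac1{4\pi}\int_\Sigma\Big(\frac12|\dd u|^2+|s|^2e^u-\frac{q\,u}{\Vol}\Big)
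\]
is convex in $u$ with nondegenerate Hessian, and its Euler--Lagrange equation is \eqref{gauss}. The minimiser therefore depends smoothly on $(a,s)$. We have
\[
\log|\sigma\otimes s^\ell|^2=\log|\sigma|^2+\min_u\Lambda(s,u)-\ell,
\]
because both sides agree in the normalisation \eqref{slice} and scale in the same way with $s$. Along a holomorphic curve $t\mapsto(a,\sigma,s)$, differentiating the minimum gives
\[
2\,\partial_t\partial_{\bar t}\log|v|^2=\frac1{2\pi}\min_{\eta\colon\Sigma\to\mathbb C}\int_\Sigma\big(|\dot a|^2+|\dd\eta|^2+|\dot s+\eta s|^2e^u\big),
\]
where $\dot s$ is taken with the flat connection along $J$. The right-hand side is the least squared norm among all representatives of the tangent vector that differ by an infinitesimal complex gauge transformation $\eta$. This is the quotient metric.
\end{proof}

\section{The quantum field theory}\label{sec:qft}

\subsection{Hilbert space and Hamiltonian}

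We first motivate the standard definition (cf.~\cite{JP,IL}). By \eqref{slice}, the full phase space is a bundle of infinite-dimensional projective spaces over $J$. The coexact part of $A$ does not contribute to the symplectic form. Quantization at level $m\in\mathbb N$ thus leads to polynomials
\[
\int_{\Sigma^n}\vartheta(a;x)\,\phi(x_1)\cdots\phi(x_n),\qquad n=m\ell,
\]
whose coefficients are theta functions of level $m$ in $a$. The $n$-particle wavefunction is the complex conjugate of $\vartheta$. The density $|\phi|^2$ acts as $\frac{4\pi}m\sum_i\delta_{x_i}$, so the factor $e^u$ in \eqref{slice} becomes a product over pairs of particles.

Accordingly, for $x\in\Sigma^n$ put $\cP_x=\bigotimes_i\cP|_{J\times\{x_i\}}$. Let $\cB\to\Sigma^n$ be the holomorphic vector bundle of rank $m^g$ with fibres
\[
\cB_x=H^0(J,\Theta^m\otimes\cP_x^{-1})^\vee .
\]
It is pulled back from $S^n\Sigma$, and we give it the $L^2$-metric for the Haar probability measure on $J$. On the complement $\Sigma^n_\circ$ of the diagonals, define the bounded weight
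\[
w(x)=\exp\Big(-\frac{2\pi}m\sum_{i\ne j}G(x_i,x_j)-\frac{2\pi}m\sum_i r(x_i)\Big).
\]
It vanishes like $\dist(x_i,x_j)^{2/m}$ when two points meet. The second sum is the self-interaction, regularised by point splitting.

\begin{definition}
The Hilbert space $\cF_m$ of the field theory consists of the symmetric sections $\Phi$ of $\cB$ with $\|\Phi\|^2=\int|\Phi|^2w<\infty$. The Hamiltonian $H_m$ at critical coupling $\xi=1$ is the operator associated with the closure of the form $\int|\db\Phi|^2w$, defined on smooth symmetric sections with compact support in $\Sigma^n_\circ$. We write $\cG_m=\ker H_m$.
\end{definition}

For a bounded real symmetric function $W$ on $\Sigma\times\Sigma$, adding the term $\iint W(x,y)|\phi(x)|^2|\phi(y)|^2$ to the classical Hamiltonian corresponds to adding
\[
\widehat V_W=\frac{16\pi^2}m\sum_{i\ne j}W(x_i,x_j)
\]
to $H_m$. These operators generate the time evolution, so the energy is obtained by dividing them by $m$.

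\subsection{Curvature and the spectral gap}

The next lemma shows that the theory is local: it describes anyons with exchange phase $\pi/m$ in the magnetic field $\frac\tau2-\frac\kappa{2m}$.

\begin{lemma}\label{lem:curv}
On $\Sigma^n_\circ$, the metric $w|\cdot|^2$ on $\cB$ has curvature
\[
\sum_{i=1}^n\Big(\frac\tau2-\frac{\kappa(x_i)}{2m}\Big)\,\omega_i\otimes{\rm id},
\]
where $\omega_i$ is the pull-back of $\omega_\Sigma$ from the $i$-th factor.
\end{lemma}

\begin{proof}
Choose holomorphic $1$-forms with $\ii\int\alpha_b\wedge\bar\alpha_{b'}=\delta_{bb'}$, and put $\beta_{ij}=\ii\sum_{b=1}^g\alpha_b(x_i)\wedge\bar\alpha_b(x_j)$.

Consider first the bundle over $\hat J=\operatorname{Pic}^0(J)$ with fibres $H^0(J,\Theta^m\otimes\,\cdot\,)$. After pull-back by the isogeny $J\to\hat J$ defined by $\Theta^m$, translations identify it isometrically with $H^0(J,\Theta^m)\otimes\Theta^{-m}$. Its curvature is therefore $-2\pi/m$ times the invariant form of the principal polarisation. That form pulls back to $\sum_{i,j}\beta_{ij}$ on $\Sigma^n$. Taking into account the curvature of $\cP$ along $\Sigma$, the unweighted metric on $\cB$ has the scalar curvature form
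\[
\frac{2\pi d}{\Vol}\sum_i\omega_i+\frac{2\pi}m\sum_{i,j}\beta_{ij}.
\]

Next, $e^{-4\pi G}$ is the squared norm of the canonical section of the line bundle of the diagonal in $\Sigma^2$, for a smooth metric. Arakelov's formula~\cite{Ara} for its curvature reads
\[
4\pi\ii\,\partial\db G(x_1,x_2)=2\pi\Big(\frac{\omega_1+\omega_2}{\Vol}-\beta_{12}-\beta_{21}\Big).
\]
On the diagonal this line bundle is the tangent bundle, with its metric multiplied by $e^{-4\pi r}$. Hence $\kappa\omega_1+4\pi\ii\,\partial\db r=4\pi(\omega_1/\Vol-\beta_{11})$. Altogether,
\[
-\ii\,\partial\db\log w=\frac{2\pi}m\Big(\frac n{\Vol}\sum_i\omega_i-\sum_{i,j}\beta_{ij}\Big)-\sum_i\frac{\kappa(x_i)}{2m}\,\omega_i .
\]
Now add the two contributions and use $2\pi(d+\ell)/\Vol=\tau/2$.
\end{proof}

We shall use Demailly's $L^2$-estimate~\cite[Th\'eor\`eme~4.1]{Dem} in the following form. Let $(X,\omega)$ be a K\"ahler manifold that admits some complete K\"ahler metric. Let $E$ be a Hermitian holomorphic vector bundle such that $E\otimes K_X^{-1}$ has curvature $\ge\delta\,\omega\otimes{\rm id}$ in the sense of Nakano, with $\delta>0$. Then every $\db$-closed, square-integrable, $E$-valued $(0,1)$-form $\alpha$ equals $\db f$ for a section $f$ with $\|f\|^2\le\|\alpha\|^2/\delta$.

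\begin{theorem}\label{thm:gap}
The operator $H_m$ has compact resolvent, and $\cG_m=H^0(\Sigma^n,\cB)^{\mathfrak S_n}$. Its least positive eigenvalue $\delta_m$ satisfies
\[
\delta_m\ge\frac\tau2+\Big(1-\frac1{2m}\Big)\min_\Sigma\kappa .
\]
In particular, $\inf_m\delta_m>0$ if $\tau+2\kappa>0$ everywhere.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:curv} and the Bochner--Kodaira identity, $\|\nabla\Phi\|^2\le2\|\db\Phi\|^2+Cn\|\Phi\|^2$ on the form domain. The inequalities of Kato and Sobolev then bound $w^{1/2}|\Phi|$ in some $L^p$ with $p>2$, so no mass can accumulate at the diagonals. Rellich's theorem away from the diagonals gives compactness.

Smooth symmetric sections over all of $\Sigma^n$ belong to the form domain, because $w$ is bounded and sets of real codimension two can be removed by logarithmic cut-offs. Conversely, suppose that $\Phi\in\cF_m$ is holomorphic on $\Sigma^n_\circ$. Near a generic point of a diagonal, its Laurent series in $z=x_i-x_j$ has only even powers. As $|z|^{-4+2/m}$ is not integrable, no negative power occurs. By Hartogs' theorem, $\Phi$ extends holomorphically to $\Sigma^n$. This identifies $\cG_m$.

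Let $\delta$ be the claimed bound, which we may assume positive. The manifold $\Sigma^n_\circ$ admits a complete K\"ahler metric, being the complement of a divisor in a compact K\"ahler manifold. By Lemma~\ref{lem:curv}, Demailly's estimate applies with this $\delta$. Given $\Phi$ in the form domain, we get $f$ with $\db f=\db\Phi$ and $\|f\|^2\le\|\db\Phi\|^2/\delta$. Averaging over $\mathfrak S_n$, we may take $f$ symmetric. Then $\Phi-f\in\cG_m$ by the previous paragraph. If $\Phi\perp\cG_m$, it follows that $\delta\|\Phi\|^2\le\|\db\Phi\|^2$.
\end{proof}

\section{Ground states as wavesections on $\M$}\label{sec:ground}

\subsection{The restriction map}

Let $s$ be a smooth section of $\cP_a$, let $\sigma\in\Theta_a^{-1}$, and put $v=\sigma\otimes s^\ell$. We define the \emph{coherent state} $\Phi_v\in\cF_m$ by letting $\Phi_v(x)\in\cB_x$ be the functional
\begin{equation}\label{coherent}
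\vartheta\longmapsto(m^gq^n)^{-1/2}\;\vartheta(a)\cdot\big(\sigma^m\otimes s(x_1)\otimes\cdots\otimes s(x_n)\big).
\end{equation}
If $s$ is holomorphic, then $\Phi_v\in\cG_m$. The resulting map $\cL^{-1}\to\cG_m$ is holomorphic, and homogeneous of degree $m$ on the fibres. We regard sections of $\cL^m$ as functions of degree $m$ on $\cL^{-1}$, and define
\[
R_m\colon\cF_m\longrightarrow\cH_m,\qquad(R_m\Phi)(v)=\langle\Phi_v,\Phi\rangle .
\]
Thus $R_m\Phi$ is the wave functional of $\Phi$, restricted to vortices. The map $R_m$ is conjugate-linear and vanishes on $\cG_m^\perp$.

\begin{theorem}\label{thm:ground}
If $m(k-d)>g-1-d$, then $R_m\colon\cG_m\to\cH_m$ is bijective.
\end{theorem}

\begin{proof}
It suffices to find an isomorphism $\cH_m^\vee\to\cG_m$ that sends evaluation at $v$ to a fixed multiple of $\Phi_v$.

Take an effective divisor $Z$ of large degree on $\Sigma$. The derived direct image of $\cP$ on $J$ is represented by the complex of vector bundles $E^\bullet=[E^0\to E^1]$ with fibres $H^0(\cP_a(Z))\to H^0(\cP_a(Z)|_Z)$. Their ranks satisfy $r_0-r_1=d+1-g$. In the bundle $\mathbb P(E^0)$ of lines, $\M$ is the zero scheme of the map $\cO(-1)\to E^1$, and it has codimension $r_1$ \cite[Chapter~IV]{ACGH}. So $\cO_{\M}(n)$ has a Koszul resolution with terms $\bigwedge^j(E^1)^\vee\otimes\cO(n-j)$, where $0\le j\le r_1$.

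Our hypothesis says that $n-r_1>-r_0$. Hence none of these terms has higher direct images on $J$. The derived direct image of $\cO_{\M}(n)$ is therefore the complex with terms $\bigwedge^j(E^1)^\vee\otimes\Sym^{n-j}(E^0)^\vee$, which is dual to $\Sym^nE^\bullet$. Serre duality on $J$, whose canonical bundle is trivial, and the K\"unneth formula give
\[
\cH_m^\vee\cong\mathbb H^g(J,\Theta^{-m}\otimes\Sym^nE^\bullet)\cong H^g(J\times\Sigma^n,\Theta^{-m}\otimes\cP^{\boxtimes n})^{\mathfrak S_n}.
\]
On each slice $J\times\{x\}$, the bundle $\Theta^{-m}\otimes\cP_x$ has cohomology only in degree $g$, where it is $\cB_x$. By the Leray spectral sequence, the last group is $H^0(\Sigma^n,\cB)^{\mathfrak S_n}=\cG_m$.

Finally, evaluation at $v$ is Serre dual to the Dirac current at $a$ with coefficient $\sigma^m\otimes s^n$. On $J\times\{x\}$ this becomes the Dirac current with coefficient $\sigma^m\otimes\bigotimes_is(x_i)$. Up to the normalising factor, that is the functional \eqref{coherent}.
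\end{proof}

\subsection{The case of level one}

By~\cite[Theorem~7.1]{ER}, Slater determinants identify $\cH_1$ with $\bigwedge^dH^0(\Sigma,\cS)$.

\begin{proposition}\label{prop:one}
Up to a constant factor in the norm, $\cF_1$ is the fermionic space $\bigwedge^{k-d}L^2(\Sigma,\cS)$, and $\cG_1=\bigwedge^{k-d}H^0(\Sigma,\cS)$. If $k>g-1$, then $R_1\colon\cG_1\to\bigwedge^dH^0(\Sigma,\cS)$ is a constant multiple of an antiunitary map for the free-fermion inner product.
\end{proposition}

\begin{proof}
Write $X=\sum_ix_i$. The bundle $\lambda(\cS\otimes\cP^{-1}(-X))^{-1}$ on $J$ is isomorphic to $\Theta\otimes\cP_x^{-1}\otimes\det H^0(X,\cS|_X)$. Its space of sections is spanned by the canonical theta section, which vanishes where $\cS\otimes\cP_a^{-1}(-X)$ has a nonzero section. Thus $\cB_x\cong\det H^0(X,\cS|_X)$, and symmetric sections of $\cB$ become antisymmetric sections of $\cS^{\boxtimes n}$. Since $w$ vanishes quadratically on the diagonals, the weighted metric is a smooth metric on $\cS^{\boxtimes n}$. By Lemma~\ref{lem:curv} it has the same curvature as the product metric, so the two are proportional.

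If $k>g-1$, then $H^0(\Sigma,\cS)$ has an orthonormal basis $\psi_1,\dots,\psi_k$. View the coherent states as a section of $\cL\boxtimes\cB$ over $\M\times\Sigma^n$. Its divisor is the sum of the loci $\{x_i\in D\}$ and the pull-back of the theta divisor under $(D,x)\mapsto\cS(-D-X)$. The Slater determinant $\psi_1\wedge\dots\wedge\psi_k$, evaluated at the $k$ points of $D+X$, is a section with the same divisor. So the two sections are proportional, and $R_1$ is a multiple of the Hodge star operator on $\bigwedge H^0(\Sigma,\cS)$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:ground} cannot be omitted. If $k\le g-1$, one can choose $Q$ so that $h=h^0(\Sigma,\cS)>k$. These are the special cases of~\cite[Section~7.2]{ER}. Then $\dim\cH_1=\binom hd$, whereas $\dim\cG_1=\binom h{k-d}$. Unless $k=2d$, quantizing the moduli space gives the wrong number of ground states.
\end{remark}

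\section{Coulomb integrals}\label{sec:coulomb}

\subsection{Fluctuations about the mean field}

Let $\rho$ be a continuous probability density on $\Sigma$, and let $\EE$ denote expectation over independent points $x_1,\dots,x_n$ with law $\rho$. For a symmetric kernel $h$, write
\[
\tilde h(x,y)=h(x,y)-h\rho(x)-h\rho(y)+\langle\rho,h\rho\rangle,\qquad U[h]=\frac1n\sum_{i\ne j}\tilde h(x_i,x_j),
\]
so that $\tilde h$ has mean zero in each variable. Put $\tilde r=r-2G\rho+\langle\rho,G\rho\rangle$, and define
\[
U=\frac q2\,U[G]+\frac q{2n}\sum_i\tilde r(x_i),\qquad Y(z)=\frac qn\sum_j\tilde G(z,x_j).
\]
The kernel $\tilde G$ defines a nonnegative Hilbert--Schmidt operator on $L^2(\rho)$. With $\lambda_j$ its eigenvalues, we set
\begin{equation}\label{det}
\Det(\rho)=\exp\Big(q\int_\Sigma\tilde r\rho\Big)\prod_j(1+q\lambda_j)e^{-q\lambda_j}.
\end{equation}
This is our renormalisation of $\det(\Delta+q\rho)$. Indeed, taking the Schur complement of the constant functions shows formally that this determinant is a constant times $\det(1+q\tilde G)$. In \eqref{det}, the divergent trace of $\tilde G$ has been replaced by its point-split value.

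Bounds like (a) below are known~\cite{GR,DG}. We include a short proof, modelled on Nelson's argument~\cite{Nel}.

\begin{lemma}\label{lem:prob}
Uniformly in $z\in\Sigma$ and in $\rho$ within a compact subset of $C(\Sigma)$, we have:
\begin{itemize}
\item[(a)] $\EE e^{-pU}\le C_p$ for each $p>0$;
\item[(b)] $Y(z)\ge-C$, and $\EE Y(z)^{2p}\le C_pn^{-p}$ for each $p\in\mathbb N$;
\item[(c)] $\EE e^{-U}\to\Det(\rho)^{-1/2}$ and $\sqrt n\,\EE[Y(z)e^{-U}]\to0$ as $n\to\infty$.
\end{itemize}
The function $\Det$ is continuous. The same statements hold if one or two indices are omitted from all the sums.
\end{lemma}

\begin{proof}
(a) For $0<t\le\frac12$, let $G_t=e^{-t\Delta}G$ and $h=G-G_t$. The kernel $G_t$ is positive semidefinite and bounded by $C\log(1/t)$. Restoring the diagonal terms, we get $U[G_t]\ge-C\log(1/t)$. The kernel $h$ is the integral over $[0,t]$ of the heat kernel minus its mean. Hence
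\[
\tilde h\ge-Ct,\qquad\sup_x\|\tilde h(x,\cdot)\|_{L^2}^2\le Ct,\qquad\sup_x\|\tilde h(x,\cdot)\|_{L^p}\le C_p .
\]
Taking $t=1/n$ gives the pointwise bound $U[G]\ge-C\log n$.

Now let $t\ge1/n$ and $p\in\mathbb N$. Expand $\EE U[h]^{2p}$ as a sum over multigraphs with $2p$ edges. Only graphs in which every vertex has degree at least two contribute. Such a graph has $2p-j$ vertices for some $j\ge0$, and it occurs with weight $O(n^{-j})$. At most $2j$ of its vertices have degree above two, so at least $2p-3j$ have degree two. We can select a third of the latter so that no two are adjacent. Integration over each selected vertex gives a factor $Ct$, and the remaining integral is bounded by H\"older's inequality. Thus
\[
\EE U[h]^{2p}\le C_p\sum_{j\le 2p}n^{-j}\,t^{\max(2p/3-j,\,0)}\le C_p\,t^{2p/3}.
\]
It follows that, for a constant $C_0$ independent of $p$, the event $U[G]<-C_0\log(1/t)-1$ has probability at most $C_pt^{2p/3}$. For $t<1/n$ this event is empty. So the lower tail of $U[G]$ decays faster than any exponential, uniformly in $n$.

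(b) The function $\tilde G(z,\cdot)$ is bounded below, has mean zero, and is bounded in every $L^p$.

(c) Consider sequences $\rho_n\to\rho$ and $z_n\to z$. For a continuous kernel $h$ of finite rank, the central limit theorem shows that $U[h]$ converges in law to a Wick-ordered quadratic form in a centred Gaussian field. Jointly with it, $\sqrt n\,Y(z_n)$ converges to a linear form in the same field. Since $\EE U[h]^2\le C\|h\|_{L^2}^2$, approximation extends this to $h=G$. Thus
\[
U\longrightarrow\frac q2\sum_j\lambda_j(\zeta_j^2-1)+\frac q2\int\tilde r\rho
\]
in law, with independent standard Gaussians $\zeta_j$. By (a) and (b), we may pass to the limit in both expectations. The first limit is $\Det(\rho)^{-1/2}$. The second vanishes, as its integrand is odd in the Gaussian field. Since the sequences were arbitrary, the convergence is uniform and the limit is continuous.

Omitting a bounded number of indices affects none of these arguments.
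\end{proof}

\subsection{Matrix elements between coherent states}

Let $\phi$ and $s$ be related by \eqref{slice}, put $\rho=|\phi|^2/q$, and choose $\sigma$ so that $|v|=1$ in \eqref{metric}. We have $|s|^2=q\rho\,e^{qG\rho}$ and $4\pi/m=q/n$. Expressing $G$ through $\tilde G$ in the definition of $w$, we obtain the identity
\begin{equation}\label{key}
q^{-n}|\sigma|^{2m}\,w(x)\prod_i|s(x_i)|^2=e^{-U(x)}\prod_i\rho(x_i).
\end{equation}
Here the constant $\exp(\frac{nq}2\langle\rho,G\rho\rangle)=\exp(\frac m{8\pi}\int|\dd u|^2)$ has cancelled against $|\sigma|^{2m}$. This is how the $L^2$-geometry enters the quantum theory.

The Bergman kernel of $\Theta^m\otimes\cP_x^{-1}$ is the periodisation of the Bargmann kernel. Thus it is a sum over the geodesics $\gamma$ of $J$ from $a'$ to $a$, each contributing $m^ge^{-m|\gamma|^2/4}$ times parallel transport. If primes denote the data of a second unit vector $v'$, then \eqref{key} gives
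\begin{equation}\label{overlap}
\langle\Phi_v(x),\Phi_{v'}(x)\rangle\,w(x)=e^{-(U+U')/2}\sum_\gamma c_\gamma\,e^{-m|\gamma|^2/4}\prod_i\rho_\gamma(x_i).
\end{equation}
The $c_\gamma$ are constants of modulus one, and $q\rho_\gamma$ is the pointwise inner product of $\phi$ with the parallel transport of $\phi'$. In particular $|\rho_\gamma|=\sqrt{\rho\rho'}$. For $v=v'$ we get
\begin{equation}\label{density}
|\Phi_v(x)|^2w(x)=\big(1+O(e^{-cm})\big)\,e^{-U}\prod_i\rho(x_i).
\end{equation}

We consider two kinds of operators on $\cF_m$.

\begin{definition}\label{def:ops}
(i) An \emph{observable} is a real, weakly continuous function $F$ on the positive measures of mass $q$ on $\Sigma$. It acts on $\cF_m$ by multiplication with $\widehat F=F(\frac{4\pi}m\sum_i\delta_{x_i})$, and it defines the function $F(D)=F(|\phi_D|^2\omega_\Sigma)$ on $\M$.

(ii) An \emph{interaction} is a sequence of bounded real symmetric functions $W_m$ on $\Sigma^2$ such that the measures
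\[
\nu_m=(1-\tfrac1n)\,W_m\,e^{-4\pi G/m}\,\omega_\Sigma\otimes\omega_\Sigma
\]
converge weakly to a finite signed measure $\nu$. We write $\widehat V_m=\widehat V_{W_m}$ and
\[
V_\nu(D)=\int_{\Sigma^2}|\phi_D(x)|^2|\phi_D(y)|^2\,\dd\nu(x,y),\qquad V=V_\nu,\qquad V_m=V_{\nu_m}.
\]
\end{definition}

The $\nu_m$ have bounded total variation, and $V_m\to V$ in $C^\infty(\M)$.

\begin{example}\label{ex:contact}
Let $t_m\to0$ at any rate. Let $W_m$ be $\pm\pi^{-1}t_m^{-2-2/m}$ on the set $\{\dist(x,y)<t_m\}$, and zero elsewhere. Then $V(D)=\pm\int|\phi_D|^4$. By \eqref{ham}, this describes a departure from critical coupling, and $V$ is the reduced Hamiltonian of~\cite{Man,DS} up to normalisation. External potentials are covered as well, by taking $W_m(x,y)=f(x)+f(y)$.
\end{example}

From now on, $\Det$ also denotes the function $D\mapsto\Det(|\phi_D|^2/q)$ on $\M$.

\begin{proposition}\label{prop:matrix}
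The following hold uniformly for unit vectors $v,v'\in\cL^{-1}$ over $D,D'\in\M$.
\begin{itemize}
\item[(a)] For an observable $F$,
\[
|\langle\Phi_v,\widehat F\Phi_{v'}\rangle|\le Ce^{-cm\dist(D,D')^2},\qquad\langle\Phi_v,\widehat F\Phi_v\rangle\to F(D)\Det(D)^{-1/2}.
\]
\item[(b)] For an interaction, the quantity
\[
m^{-1/2}\big(\langle\Phi_v,\widehat V_m\Phi_{v'}\rangle-mV_m(D)\langle\Phi_v,\Phi_{v'}\rangle\big)
\]
is bounded by $Ce^{-cm\dist(D,D')^2}$, and it tends to zero when $v=v'$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $D\mapsto\rho$ from $\M$ to $C(\Sigma)$ is smooth and injective. It is also an immersion. Indeed, near a point of $D$ we can write $\rho=|p|^2e^f$, where $f$ is smooth and $p$ is a monic polynomial. The coefficients of these polynomials are coordinates on $\M$. If $\dot\rho=0$, then $\operatorname{Re}(\dot p/p)$ is bounded, which forces $\dot p=0$. By compactness, $\|\rho-\rho'\|_{L^1}\ge c\dist(D,D')$, and so
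\[
\int\sqrt{\rho\rho'}\le1-\tfrac18\|\rho-\rho'\|_{L^1}^2\le1-c\dist(D,D')^2 .
\]
For any function $\Xi$ on $\Sigma^n$, H\"older's inequality and Lemma~\ref{lem:prob}(a) now give
\begin{equation}\label{holder}
\begin{split}
&\int|\Xi|\,e^{-(U+U')/2}\prod_i\sqrt{\rho\rho'}(x_i)\\
&\qquad\le\Big(\int\sqrt{\rho\rho'}\Big)^{n/2}\big(\EE[|\Xi|^4e^{-2U}]\big)^{1/4}\big(\EE'e^{-2U'}\big)^{1/4}\\
&\qquad\le C\,(\EE|\Xi|^8)^{1/8}\,e^{-cm\dist(D,D')^2}.
\end{split}
\end{equation}
The same holds with $\EE'$ in the last line. The first claim in (a) follows from \eqref{density} and \eqref{holder}. The second follows from \eqref{density}, Lemma~\ref{lem:prob} and the law of large numbers.

For (b), let $\mu$ be a signed measure on $\Sigma^2$ of total variation at most $C$, and put
\[
K_\mu=q^2\int\langle\Phi_v(x),\Phi_{v'}(x)\rangle\,w(x)\,e^{4\pi G(x_1,x_2)/m}\,\dd\mu(x_1,x_2)\,\omega_3\cdots\omega_n .
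\]
By symmetry, $\langle\Phi_v,\widehat V_m\Phi_{v'}\rangle=mK_{\nu_m}$. Also $\langle\Phi_v,\Phi_{v'}\rangle=K_{\mu_0}$ for the measure $\mu_0=q^{-2}e^{-4\pi G/m}\omega_\Sigma\otimes\omega_\Sigma$, which has $V_{\mu_0}=1+O(1/m)$. It is therefore enough to show that
\begin{equation}\label{flat}
K_\mu=V_\mu(D)\,K^\flat+O\big(m^{-1/2}e^{-cm\dist(D,D')^2}\big),
\end{equation}
with an error $o(m^{-1/2})$ when $v=v'$, for some $K^\flat=O(e^{-cm\dist(D,D')^2})$ that does not depend on $\mu$.

Let $\flat$ indicate that the indices $1$ and $2$ are omitted. Then
\[
U=U^\flat+\frac{4\pi}mG(x_1,x_2)+Y^\flat(x_1)+Y^\flat(x_2)+O(1/m),
\]
and likewise for $U'$. Insert this into \eqref{overlap}. We define $K^\flat$ as the integral over $x_3,\dots,x_n$ of the right-hand side of \eqref{overlap} with these two indices omitted. To pass from $K_\mu$ to $V_\mu(D)K^\flat$, we make two replacements.

First, we replace the exponential of the terms $Y^\flat$, $Y'^\flat$ and $O(1/m)$ by $1$. These terms are bounded below, so the error is at most a constant times the sum of their absolute values. By Lemma~\ref{lem:prob}(b) and \eqref{holder} in $n-2$ variables, it contributes no more than \eqref{flat} allows.

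Second, we replace $\rho_\gamma(x_1)\rho_\gamma(x_2)$ by $\rho(x_1)\rho(x_2)$. The vortex depends smoothly on $D$, so after moving a constant phase into $c_\gamma$ we may assume from the outset that $\|\rho_\gamma-\rho\|_\infty\le C(\dist(D,D')+|\gamma|)$. The sum $\sum_\gamma(1+\sqrt m|\gamma|)e^{-m|\gamma|^2/4}$ is bounded. Hence \eqref{holder} gives \eqref{flat}, with a smaller $c$.

If $v=v'$, nonconstant geodesics contribute $O(e^{-cm})$. Expanding the exponential to first order gives
\[
K_\mu=q^2\int\rho(x_1)\rho(x_2)\,\EE\big[e^{-U^\flat}\big(1-Y^\flat(x_1)-Y^\flat(x_2)\big)\big]\,\dd\mu+O(1/m).
\]
The terms containing $Y^\flat$ are $o(m^{-1/2})$ by Lemma~\ref{lem:prob}(c).
\end{proof}

\section{The inner product and the slow dynamics}\label{sec:semi}

\subsection{Localised operators}

We equip $\cH_m$ with the $L^2$-product given by the metric \eqref{metric} and the measure $\dd{\rm vol}_m=(m/2\pi)^d\omega_{L^2}^d/d!$. Let $\Pi$ be the Bergman projector, and let $T_f=\Pi f\Pi$ be the Toeplitz operator of a function $f$. We use the following standard estimates~\cite{BMS,MM,MM2}, valid uniformly for $f$ and $f'$ in bounded subsets of $C^\infty(\M)$:
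\begin{gather}
|\Pi(D,D')|\le Ce^{-c\sqrt m\dist(D,D')},\qquad T_f(D,D)=f(D)+O(1/m),\label{bt1}\\
T_fT_{f'}=T_{ff'}+O(1/m),\qquad-\ii m[T_{f'},T_f]=T_{X_{f'}f}+O(1/m).\label{bt2}
\end{gather}
The first line concerns integral kernels. In the second, and in all operator identities below, errors are measured in operator norm. By approximation, the diagonal and product formulas hold for continuous functions with errors $o(1)$.

Call a sequence of operators $B=B_m$ on $\cH_m$ \emph{localised} if their kernels satisfy the first bound in \eqref{bt1}. Call it \emph{negligible} if, in addition, $B(D,D)\to0$ uniformly. Toeplitz operators are localised.

\begin{lemma}\label{lem:local}
Let $f$ range over functions with bounded Lipschitz constant. If $B$ is localised, then $\|B\|$ and $\sqrt m\,\|[B,T_f]\|$ are bounded. If $B$ is negligible, then both tend to zero, and so does $\sup|B(D,D')|$.
\end{lemma}

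\begin{proof}
We have $[B,T_f]=\Pi[B,f]\Pi$, and the kernel of $[B,f]$ is $B(D,D')(f(D')-f(D))$. The first claim thus follows from Schur's test. The same test proves the second, once we know that the kernel tends to zero uniformly on $\{\dist\le L/\sqrt m\}$ for each fixed $L$.

To see this, take any sequence of points $D_m$. Choose uniform holomorphic charts centred at $D_m$, and holomorphic frames of $\cL$ with squared norm $\exp(O(|z|^2))$. In these, the rescaled kernels $B(z/\sqrt m,z'/\sqrt m)$ are locally bounded, holomorphic in $z$, and antiholomorphic in $z'$. Any limit vanishes for $z=z'$, hence identically. Montel's theorem completes the proof.
\end{proof}

\subsection{The inner product}

The adjoint of $R_m$ is $R_m^*\psi=\int\overline{\psi(v)}\,\Phi_v\,\dd{\rm vol}_m$, where $v$ is any unit vector over the point of integration. For a bounded operator $B$ on $\cF_m$, the operator $R_mBR_m^*$ on $\cH_m$ has kernel $\langle\Phi_v,B\Phi_{v'}\rangle$. We put $\Gamma=R_mR_m^*$.

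For large $m$, Theorem~\ref{thm:ground} shows that $\Gamma$ is invertible and that
\[
\cU_m=\Gamma^{-1/2}R_m
\]
restricts to an antiunitary map $\cG_m\to\cH_m$. It vanishes on $\cG_m^\perp$.

\begin{theorem}\label{thm:inner}
As $m\to\infty$, uniformly in $\Phi\in\cG_m$,
\[
\|\Phi\|^2=(1+o(1))\int_{\M}|R_m\Phi|^2\,\Det^{1/2}\,\dd{\rm vol}_m .
\]
Moreover, $\cU_m\widehat F\,\cU_m^*=T_F+o(1)$ for every observable $F$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:matrix}(a), the difference $R_m\widehat FR_m^*-T_{F\Det^{-1/2}}$ is negligible, so its norm tends to zero. For $F=1$ this gives $\Gamma=T_{\Det^{-1/2}}+o(1)$. In particular, the spectrum of $\Gamma$ stays in a compact subset of $(0,\infty)$. Polynomial approximation and \eqref{bt2} then yield
\begin{equation}\label{powers}
\Gamma^p=T_{\Det^{-p/2}}+o(1)\qquad\text{for each }p\in\mathbb R .
\end{equation}
The first claim follows, since $\|\Phi\|^2=\langle\Gamma^{-1}R_m\Phi,R_m\Phi\rangle$. The second follows from \eqref{powers} and the product formula.
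\end{pro}

\subsection{Spectrum and time evolution}

We can now state the quantum version of the moduli space approximation. Let $\varphi_t$ denote the Hamiltonian flow of $V$ on $(\M,\omega_{L^2})$.

\begin{theorem}\label{thm:dyn}
Let $(W_m)$ be an interaction, and let $\varepsilon_m>0$ satisfy
\begin{equation}\label{small}
\varepsilon_m\,m^2(1+\|W_m\|_\infty)^2/\delta_m\longrightarrow0 .
\end{equation}
Put $H_m'=H_m+\varepsilon_m\widehat V_m$.
\begin{itemize}
\item[(a)] Let $E_j$ and $t_j$ be the eigenvalues of $H'_m$ and $T_V$, in increasing order and with multiplicity. Then
\[
\max_{1\le j\le\dim\cH_m}\Big|\frac{E_j}{\varepsilon_mm}-t_j\Big|\longrightarrow0 .
\]
\item[(b)] For every observable $F$, and uniformly for $t$ in bounded intervals,
\[
\Big\|\,\cU_m\,e^{\ii tH'_m/\varepsilon_m}\,\widehat F\,e^{-\ii tH'_m/\varepsilon_m}\,\cU_m^*-T_{F\circ\varphi_t}\Big\|\longrightarrow0 .
\]
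\end{itemize}
\end{theorem}

If $\tau+2\kappa>0$, then Theorem~\ref{thm:gap} allows us to drop $\delta_m$ from \eqref{small}.

\begin{proof}
\emph{Step 1: reduction to $\cG_m$.} Let $P$ be the projector onto $\cG_m$. We omit the index $m$ in this step. Put $S=-H^{-1}(1-P)\widehat VP$, so that $\|S\|\le\|\widehat V\|/\delta$. Then
\[
H'(P+\varepsilon S)-(P+\varepsilon S)\,\varepsilon P\widehat VP=\varepsilon^2(\widehat VS-SP\widehat VP).
\]
Since $\|\widehat V\|\le Cm\|W\|_\infty$, Duhamel's formula and \eqref{small} give
\[
e^{-\ii tH'/\varepsilon}P=e^{-\ii tP\widehat VP}P+o(1).
\]
Estimating the off-diagonal blocks of $\widehat V$ by the Cauchy--Schwarz inequality, we also find for large $m$ that
\[
H'\ge\varepsilon P\widehat VP-\frac{4\varepsilon^2\|\widehat V\|^2}\delta\,P+\frac\delta2\,(1-P).
\]
By the min-max principle, the first $\dim\cG_m$ eigenvalues of $H'/\varepsilon$ are within $o(1)$ of those of $P\widehat VP$ on $\cG_m$. It remains to study the operator
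\[
\cU_m\widehat V_m\cU_m^*=\Gamma^{-1/2}N\Gamma^{-1/2},\qquad N=R_m\widehat V_mR_m^* .
\]

\emph{Step 2: the effective Hamiltonian.} We claim that
\begin{equation}\label{eff}
N=m\,T_{V_m}\Gamma+\sqrt m\,B\qquad\text{with $B$ negligible.}
\end{equation}
The kernel of $T_{V_m}\Gamma$ is $V_m(D)\Gamma(D,D')+m^{-1/2}I(D,D')$, where
\[
I(D,D')=\sqrt m\int\Pi(D,D'')\big(V_m(D'')-V_m(D)\big)\Gamma(D'',D')\,\dd{\rm vol}_m(D'').
\]
By Proposition~\ref{prop:matrix}(b), it suffices to check that $I$ obeys the first bound in \eqref{bt1} and that $I(D,D)\to0$. The bound holds because $\Pi$ and $\Gamma$ are localised. Next, $\Gamma-T_{\Det^{-1/2}}$ is negligible and $\Det$ is continuous, so Lemma~\ref{lem:local} gives $\Gamma(D'',D)=\Det(D)^{-1/2}\,\Pi(D'',D)+o(1)$ uniformly. Therefore
\[
I(D,D)=\Det(D)^{-1/2}\sqrt m\,\big(T_{V_m}(D,D)-V_m(D)\Pi(D,D)\big)+o(1),
\]
which tends to zero by \eqref{bt1}. This proves \eqref{eff}. Together with \eqref{powers}, it gives $m^{-1}\cU_m\widehat V_m\cU_m^*=T_V+o(1)$, and (a) follows.

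\emph{Step 3: propagation.} Put $h=N\Gamma^{-1}=mT_{V_m}+\sqrt m\,B\Gamma^{-1}$. The second summand need not be small, but its commutators with Toeplitz operators are. For smooth $f$, Lemma~\ref{lem:local} gives
\[
\sqrt m\,[B\Gamma^{-1},T_f]=\sqrt m\,[B,T_f]\,\Gamma^{-1}-B\,\Gamma^{-1}\sqrt m\,[\Gamma,T_f]\,\Gamma^{-1}=o(1).
\]
By \eqref{bt2}, we get $-\ii[h,T_f]=T_{X_Vf}+o(1)$, uniformly on bounded subsets of $C^\infty(\M)$. The group $e^{\ii th}$ is uniformly bounded, since $\Gamma^{1/2}$ conjugates it to a unitary group. Hence the derivative of $e^{-\ii t'h}\,T_{f\circ\varphi_{t-t'}}\,e^{\ii t'h}$ with respect to $t'$ is $o(1)$, and
\[
e^{-\ii th}\,T_f\,e^{\ii th}=T_{f\circ\varphi_t}+o(1).
\]
By approximation, this holds for continuous $f$. By \eqref{powers}, we may replace $h$ with $\Gamma^{-1/2}h\Gamma^{1/2}=\cU_m\widehat V_m\cU_m^*$. Now (b) follows from Step~1 and Theorem~\ref{thm:inner}, bearing in mind that conjugation by $\cU_m$ changes the sign of $\ii$.
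\end{proof}

The following special case does not mention the quantization of $\M$ at all.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:dyn}, prepare the field in the normalised coherent state of a vortex $D$, and evolve it with $H_m'$ for a time $t/\varepsilon_m$. Then the Higgs density $\frac{4\pi}m\sum_i\delta_{x_i}$ converges weakly, in probability, to $|\phi_{\varphi_t(D)}|^2\omega_\Sigma$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:matrix}(a) and \eqref{powers}, the mass of the section $\cU_m\Phi_v/\|\Phi_v\|$ concentrates at $D$. So the expectation of any observable $F$ in the evolved state tends to $F(\varphi_t(D))$.
\end{proof}

\section{On the classical limit at finite coupling}\label{sec:energy}

A perturbation of fixed strength is much larger than the gap, and it moves the ground state away from $\M$. We show that the energy is then governed by the full classical functional.

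\begin{theorem}\label{thm:energy}
Let $W$ be a continuous real symmetric function on $\Sigma^2$. Then
\[
\lim_{m\to\infty}\frac{\inf\spec(H_m+\widehat V_W)}m=\inf\Big\{\frac1{4\pi}\int|\db_A\phi|^2+\iint W(x,y)|\phi(x)|^2|\phi(y)|^2\Big\},
\]
where the infimum is over all solutions $(A,\phi)$ of the Gau\ss\ law.
\end{theorem}

\begin{proof}
We use the gauge \eqref{slice}. The infimum is the same over smooth $\phi$ as over $\phi\in H^1$.

\emph{Upper bound.} Take the coherent state $\Phi_v$ of a smooth pair $(a,\phi)$. Formula \eqref{density} did not require $s$ to be holomorphic. Evaluation at $a$ is a holomorphic bundle map $\cP_a^{\boxtimes n}\to\cB$, so $\db$ acts only on the factors $s(x_i)$ in \eqref{coherent}. Hence
\[
\|\db\Phi_v\|^2=(1+o(1))\,\frac nq\int_\Sigma|\db_A\phi(z)|^2\;\EE[e^{-U}\mid x_1=z].
\]
The terms of $U$ that involve $x_1$ are bounded below and tend to zero in probability. By Lemma~\ref{lem:prob}, the conditional expectation converges uniformly to $\Det(\rho)^{-1/2}$, which is also the limit of $\|\Phi_v\|^2$. We have $n/q=m/4\pi$, and the interaction term converges by the law of large numbers.

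\emph{Lower bound, Step 1: freezing the flat connection.} Let $\Phi$ be smooth with compact support in $\Sigma^n_\circ$. Identify $\cB_x$ isometrically with the kernel of $\nabla_J^{1,0}$ on sections of $\Theta^{-m}\otimes\cP_x$ over $J$. Then $\Phi$ becomes a section $\Phi^\sharp$ over $J\times\Sigma^n$, and $\db_{x_i}\Phi$ is the projection of $\db_{x_i}\Phi^\sharp$ onto that kernel. The commutator of $\nabla_J^{1,0}$ and $\db_{x_i}$ is a component of the curvature of $\cP$, so it is bounded. The positive eigenvalues of $(\nabla_J^{1,0})^*\nabla_J^{1,0}$ are at least $cm$. It follows that
\[
\|\db_{x_i}\Phi\|^2\ge\|\db_{x_i}\Phi^\sharp\|^2-\frac Cm\|\Phi\|^2 .
\]
The total error is $O(1)$, and the remaining energy is an average over $a\in J$. So we may work at a single point $a=a_m$. Passing to a subsequence, we assume that $a_m$ converges, and we identify the bundles $\cP_{a_m}$ by parallel transport.

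After multiplying by $w^{1/2}$, we have symmetric sections $\Psi=\Psi_m$ of $\cP_a^{\boxtimes n}$, of unit norm in the unweighted $L^2$-space and with compact support in $\Sigma^n_\circ$. We must bound from below the quantity
\begin{equation}\label{frozen}
\ell\,\|(\db_a+b)\Psi\|^2+\frac1m\langle\widehat V_W\Psi,\Psi\rangle,\qquad b=\frac q{2n}\sum_{j\ge2}\db G(x_1,x_j)+\frac q{4n}\db r(x_1),
\end{equation}
in which all derivatives act on $x_1$. We may assume that it stays bounded.

\emph{Step 2: compactness.} Fix $y=(x_2,\dots,x_n)$. The unitary connection with $(0,1)$-part $\db_a+b$ has uniformly bounded curvature away from the points of $y$, and $\Psi$ vanishes near these points. The Bochner--Kodaira identity and Kato's inequality therefore bound $|\Psi|$ in $L^2_yH^1_{x_1}$, and hence in $L^2_yL^p_{x_1}$ for each $p<\infty$.

The form $b$ is not square-integrable, but its norm in $L^{3/2}_{x_1}$ is bounded uniformly in $y$ and $m$. So $\db_a\Psi$ is bounded in $L^2_yL^{4/3}_{x_1}$. By elliptic regularity and Sobolev embedding, $\Psi$ is bounded in $L^2_yH^{1/2}_{x_1}$. The one-particle density matrices are thus precompact in trace norm.

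We can now apply the quantum de Finetti theorem~\cite[Section~2]{LNR}. Along a subsequence, there is a probability measure $\mu$ on the unit sphere of $L^2(\Sigma,\cP_a)$ such that, for every $j$, the $j$-particle density matrices converge in trace norm to $\int|f^{\otimes j}\rangle\langle f^{\otimes j}|\,\dd\mu(f)$. By Fatou's lemma, $\mu$-almost every $f$ lies in $H^{1/2}\subset L^4$.

\emph{Step 3: passage to the limit.} Let $\varpi$ be the orthogonal projector onto a finite-dimensional space of smooth $\cP_a$-valued $(0,1)$-forms in $x_1$. Define $b_t$ like $b$, with $G_t$ in place of $G$. Then $\|(\db_a+b)\Psi\|\ge\|\varpi(\db_a+b)\Psi\|$, and
\[
\|\varpi(b-b_t)\Psi\|\le C_\varpi\sup_z\|\dd(G-G_t)(\cdot,z)\|_{L^{3/2}}\,\|\Psi\|_{L^2_yL^3_{x_1}} .
\]
The right-hand side tends to zero with $t$, uniformly in $m$. Up to an error $o(1)$, the quantity $\|\varpi(\db_a+b_t)\Psi\|^2$ is the expectation of a fixed bounded three-particle operator. It therefore converges to
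\[
\int\Big\|\varpi\Big(\db_af+\frac q2\,\db(G_t|f|^2)\,f\Big)\Big\|^2\,\dd\mu(f).
\]
Let $t\to0$ using Fatou's lemma, and then let $\varpi$ increase to the identity through spectral projectors of a Laplacian. With $\phi=\sqrt q\,f$ and $A$ given by \eqref{slice}, we find
\[
\liminf_{m\to\infty}\,\ell\,\|(\db_a+b)\Psi\|^2\ge\int\frac1{4\pi}\|\db_A\phi\|^2\,\dd\mu .
\]
In particular $\db_A\phi\in L^2$ almost surely. Since $\phi$ and $\db u$ lie in $L^4$, this implies $\phi\in H^1$. The second term of \eqref{frozen} converges to the $\mu$-average of the classical interaction. So the lower limit of \eqref{frozen} is at least an average of values of the classical functional.
\end{proof}

As a consequence, the moduli space gives the correct ground state energy without any relation like \eqref{small} between the two small parameters.

\begin{corollary}\label{cor:joint}
Let $W$ be as in Theorem~\ref{thm:energy}, and let $V$ be the corresponding function on $\M$. For every sequence of positive numbers $\varepsilon_m\to0$,
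\[
\frac{\inf\spec(H_m+\varepsilon_m\widehat V_W)}{\varepsilon_mm}\longrightarrow\min_{\M}V .
\]
\end{corollary}

\begin{proof}
Coherent states of vortices give the upper bound. As $H_m\ge0$, the quotient does not increase if we replace $\varepsilon_m$ by a larger fixed $\varepsilon$. By Theorem~\ref{thm:energy}, its lower limit is thus at least the infimum of $\frac1{4\pi\varepsilon}\|\db_A\phi\|^2+\iint W|\phi|^2|\phi|^2$. Approximate minimisers have $\|\db_A\phi\|^2=O(\varepsilon)$. Their Ginzburg--Landau energy at $\xi=1$ is then bounded, so they are bounded in $H^1$ in the gauge \eqref{slice}. As $\varepsilon\to0$, a subsequence converges weakly in $H^1$ and strongly in $L^4$ to a vortex. This gives the lower bound.
\end{proof}

\end{document}
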